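\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsfonts,times}
\usepackage{mathrsfs}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\qed}{\mbox{}\nolinebreak$\square$\medbreak\par}
\newenvironment{pf}{\par\smallskip\noindent\emph{Proof.}}{\hfill\qed\par\smallskip}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\bD{{\mathbb D}}
\def\cD{{\mathscr D}}
\def\cF{{\mathscr F}}
\def\O{{\mathscr O}}
\def\reg{{\mathrm{reg}}}
\def\dlog{d{\mathrm{log}}\,}
\def\lra{\longrightarrow}
\def\Ross{{\xi_{\mathrm{Ross}}}}

\begin{document}
\title{A short proof of the regulator formula for higher Ross symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A higher Ross symbol is an element in $K_{d+1}$ of the variety
$(1-x_0^{n_0})\cdots(1-x_d^{n_d})=t$.
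Asakura proved that its Beilinson regulator on a vanishing cycle is expressed by
the hypergeometric functions ${}_{d+3}F_{d+2}$.
We give a short proof of this theorem.
The regulator is computed as the constant term of a Laurent series,
and this reduces the formula to an elementary identity in one variable.
\end{abstract}

\section{Introduction}
R. Ross \cite{Ross} found the non-torsion element $\{1-z,1-w\}$ in $K_2$ of a Fermat curve,
and N. Otsubo \cite{Ots} expressed its regulator by values of ${}_3F_2$.
In \cite{As2}, M. Asakura extended this picture to every dimension.
Fix integers $d\geq1$ and $n_0,\ldots,n_d\geq2$, and an $n_k$-th root of unity $\nu_k$ for each $k$.
For $t\in\C\setminus\{0,1\}$, his {\it hypergeometric scheme} is the smooth affine variety
\[
U_t:\quad(1-x_0^{n_0})\cdots(1-x_d^{n_d})=t,
\]
and his {\it higher Ross symbol} is
\[
\Ross=\{f_0,\ldots,f_d\}\in K^M_{d+1}(\O(U_t)),\qquad f_k:=\frac{1-x_k}{1-\nu_kx_k}.
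\]
The Beilinson regulator sends it to a class
\[
\reg_B(\Ross)\in H^{d+1}_\cD(U_t,\Q(d+1))\cong H^d_B(U_t,\C/\Q(d+1)),
\]
where $\Q(r)=(2\pi i)^r\Q$.
With $\psi$ the digamma function and $\gamma$ the Euler constant, put
\begin{equation}\label{F-eq}
\cF_{a_0,\ldots,a_d}(t):=\sum_{k=0}^d(\psi(a_k)+\gamma)+\log t
+\sum_{m\geq1}\frac{(a_0)_m}{m!}\cdots\frac{(a_d)_m}{m!}\,\frac{t^m}{m}
\end{equation}
for $0<|t|<1$. The last sum equals
\[
a_0\cdots a_d\,t\cdot{}_{d+3}F_{d+2}\left({a_0+1,\ldots,a_d+1,1,1\atop 2,\ldots,2};t\right),
\]
so this is the function so denoted in \cite{As2}.
Our aim is a short proof of the main theorem of that paper, \cite[Theorem 1.1 and \S5.2]{As2}.

\begin{thm}[Theorem \ref{main-thm}]\label{intro-thm}
Let $t\in\C\setminus\{0,1\}$, and let $\Delta_t\in H_d(U_t,\Z)$ be the vanishing cycle
of \S\ref{HG-sect}. Then, with $a_k=1-i_k/n_k$, the pairing
$\langle\reg_B(\Ross)\mid\Delta_t\rangle$ equals
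\[
\frac{(2\pi i)^d}{n_0\cdots n_d}\sum_{0<i_k<n_k}
(1-\nu_0^{i_0})\cdots(1-\nu_d^{i_d})\,\cF_{a_0,\ldots,a_d}(t)\mod\Q(d+1).
\]
Outside the unit disc, the cycle and the functions are continued along one and the same path,
which is arbitrary.
\end{thm}

Asakura differentiates in $t$, which gives the formula up to a constant,
and determines the constant from the monodromy at $t=\infty$.
For this he constructs a smooth compactification of $U_t$, computes the cohomology of $U_t$
with its weights and monodromy, and proves a connection formula for $\cF_{a_0,\ldots,a_d}$.

We compute the regulator itself, and need none of these.
Near the point $(1,\ldots,1)$ the equation of $U_t$ is $u_0\cdots u_d=t$ in the coordinates
$u_k=1-x_k^{n_k}$, and $f_k/u_k$ is an invertible function of $u_k$ alone.
Hence the {\it product} $f_0\cdots f_d$ has a single-valued logarithm near $\Delta_t$,
although no factor has one.
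Since the symbol is alternating, we may put this product in the first slot,
and then Cauchy's formula evaluates the regulator.
The constant terms of the series $\log f_k$ add, and their other coefficients multiply
(Proposition \ref{local-prop}).
The series \eqref{F-eq} is built from $\cF_{a_0},\ldots,\cF_{a_d}$ by the same rule.
So only the case ``$d=0$'' remains, and this is calculus (Lemma \ref{one-lem}).

\medskip

The closest earlier work is the following.
For $d=1$, Asakura \cite[Theorem 3.2, Remark 3.3]{As1} found the constant at the degenerate fiber,
by an asymptotic analysis of Beilinson's formula for $K_2$,
and observed that it is a sum of digamma values.
For toric hypersurfaces $1-t\phi=0$, Doran and Kerr \cite[Theorem 2.2 of the arXiv version]{DK},
following Rodriguez Villegas \cite{RV}, showed by a residue computation that the regulator
of the coordinate symbol on a vanishing cycle is a constant multiple of
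$\log t+\sum_m[\phi^m]_0t^m/m$, where $[\ ]_0$ is the constant term.
When all $n_k=2$ and $\nu_k=-1$, the variety $U_t$ is such a hypersurface, with
$\phi=\prod_k(1+f_k)^2/4f_k$.
Golyshev and Kerr \cite{GK} study this family for $d=1,3$, and they also use Hadamard products
to evaluate regulators.
Proposition \ref{local-prop} is a local analytic counterpart of the Doran--Kerr formula.
Lemma \ref{one-lem} is a form of Gauss's digamma theorem, and the arguments for
Lemmas \ref{triv-lem} and \ref{hol-lem} are standard in kind.
Our contribution is the reduction of Theorem \ref{intro-thm} to one variable,
for all $d$, $n_k$ and $\nu_k$ at once.
No result of the papers just mentioned is used below.

\medskip

The cycle $\Delta_t$ is defined in \S\ref{HG-sect}.
In \S\ref{symbol-sect} we recall the regulator of a symbol and compute it on $\Delta_t$.
The identity in one variable and the main theorem are proved in \S\ref{main-sect}.
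Lemmas \ref{triv-lem} and \ref{hol-lem} serve only to pass from $0<|t|<1$ to arbitrary $t$.

\section{Hypergeometric Schemes and Vanishing Cycles}\label{HG-sect}
\subsection{Definition}
Put $u_k:=1-x_k^{n_k}$ and $p:=u_0\cdots u_d:\C^{d+1}\to\C$.
Put $S:=\C\setminus\{0,1\}$, and write $U_T:=p^{-1}(T)$ for $T\subset S$.
The set $U_S$ misses the origin and $\partial p/\partial x_k=-n_kx_k^{n_k-1}p/u_k$,
so $p$ is a submersion on $U_S$. The $f_k$ are units on $U_S$.

Let $\bD$ be the open unit disc.
The principal branches $x_k=(1-u_k)^{1/n_k}$ identify $\bD^{d+1}$ with a neighborhood
of $(1,\ldots,1)$. For $0<|t|<1$ we thus have an open subset
\[
V_t:=\{(u_0,\ldots,u_d)\in\bD^{d+1}\mid u_0\cdots u_d=t\}\subset U_t.
\]
The {\it vanishing cycle} is the torus
\[
\Delta_t:=\{u\in V_t\mid |u_0|=\cdots=|u_d|=|t|^{1/(d+1)}\},
\]
oriented so that $\int_{\Delta_t}\dlog u_1\wedge\cdots\wedge\dlog u_d=(2\pi i)^d$.

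Up to orientation, this is the homology class used in \cite[\S3.1]{As2}.
Indeed, polar coordinates show that $V_t$ is the product of $(S^1)^d$ and a convex set,
so the above integral detects $H_d(V_t,\Z)\cong\Z$.
For small $|t|$, the torus $|x_1-1|=\cdots=|x_d-1|=|t|^{1/(d+1)}$ of loc.\,cit.\ lies in $V_t$,
and the integral over it is $\pm(2\pi i)^d$.

\subsection{Continuation of cycles}
\begin{lem}\label{triv-lem}
For an open disc $T\subset S$ with center $\alpha$, there is a diffeomorphism
$U_T\cong T\times U_\alpha$ over $T$.
\end{lem}
\begin{pf}
We follow Ehresmann's method. For a smooth path $\lambda:[0,1]\to S$, consider on $U_S$
the differential equation
\[
\dot x_k=-\frac{u_k\,x_k\,\overline{x}_k^{\,n_k}}{n_k\sum_j|x_j|^{2n_j}}\cdot
\frac{\dot\lambda}{\lambda}\qquad(0\leq k\leq d).
\]
It gives $\dot u_k/u_k=\theta_k\dot\lambda/\lambda$, where the numbers
$\theta_k=|x_k|^{2n_k}/\sum_j|x_j|^{2n_j}$ are nonnegative with sum $1$.
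Hence a solution starting in $U_{\lambda(0)}$ satisfies $p(x(s))=\lambda(s)$,
and each $u_k$ is bounded along it.
It therefore stays in a compact subset of $U_S$ and exists on all of $[0,1]$.
The flow is a diffeomorphism $U_{\lambda(0)}\to U_{\lambda(1)}$, with inverse given by the
reversed path. Now let $\lambda$ run over the segments from $\alpha$ to the points of $T$.
\end{pf}

Thus the groups $H_d(U_t,\Z)$ form a local system on $S$.
The tori $\Delta_t$ give a flat section over $0<|t|<1$, which continues along every path in $S$.
So does $\cF_{a_0,\ldots,a_d}$, because
\[
t\frac{d}{dt}\cF_{a_0,\ldots,a_d}(t)={}_{d+1}F_d\left({a_0,\ldots,a_d\atop1,\ldots,1};t\right)
\]
satisfies the hypergeometric equation, which has no singular point in $S$.

\section{Regulators of Symbols}\label{symbol-sect}
\subsection{Definition}\label{defn-sect}
We recall some basic facts from \cite[\S1]{EV}.
On a complex manifold $M$, the Deligne cohomology $H^\bullet_\cD(M,\Q(r))$ is the hypercohomology of
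\[
\Q(r)_\cD:\quad\Q(r)\lra\O_M\lra\Omega^1_M\lra\cdots\lra\Omega^{r-1}_M,
\]
with $\Q(r)$ in degree $0$.
A holomorphic $(r-1)$-form $\eta$ on $M$ defines a class $[\eta]\in H^r_\cD(M,\Q(r))$.
A holomorphic unit $g$ defines a class $\{g\}_\cD\in H^1_\cD(M,\Q(1))$,
given by the local branches of $\log g$.
This class is additive in $g$, so it vanishes for roots of unity, and $\{e^L\}_\cD=[L]$.

The cup product is functorial and graded commutative.
It is induced by the map $\Q(r)_\cD\otimes\Q(s)_\cD\to\Q(r+s)_\cD$ which sends $x\otimes y$ to
$xy$ if $\deg x=0$, to $x\wedge dy$ if $\deg x>0$ and $\deg y=s$, and to $0$ otherwise.
In particular $[\eta]\cup\{g\}_\cD=[\eta\wedge\dlog g]$. Hence
\[
\{g_0,\ldots,g_d\}_\cD:=\{g_0\}_\cD\cup\cdots\cup\{g_d\}_\cD\in H^{d+1}_\cD(M,\Q(d+1))
\]
is multilinear and alternating, and for a holomorphic function $L$ on $M$ we have
\begin{equation}\label{exp-eq}
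\{e^L,g_1,\ldots,g_d\}_\cD=[L\,\dlog g_1\wedge\cdots\wedge\dlog g_d].
\end{equation}

If $\dim M=d$, the holomorphic Poincar\'e lemma identifies $H^{d+1}_\cD(M,\Q(d+1))$
with $H^d_B(M,\C/\Q(d+1))$. We fix the sign of this identification by
\begin{equation}\label{pair-eq}
\langle[\eta]\mid\Delta\rangle=\int_\Delta\eta\mod\Q(d+1),\qquad\Delta\in H_d(M,\Z).
\end{equation}
The Beilinson regulator is multiplicative and sends a unit $g$ to $\{g\}_\cD$
(\cite{Be}, \cite{Sch}). So on $U_t$ we have $\reg_B(\Ross)=\{f_0,\ldots,f_d\}_\cD$.
The sign $\pm$ in \cite[\S5.2]{As2} is fixed here by \eqref{pair-eq} and the orientation of $\Delta_t$.

\subsection{Regulator on the vanishing cycle}
\begin{prop}\label{local-prop}
For $0\leq k\leq d$, let $h_k(u)=b_k+\sum_{m\geq1}c_{k,m}u^m/m$ be holomorphic on $\bD$,
and put $g_k:=u_k\exp h_k(u_k)$. Then for $0<|t|<1$,
\[
\langle\{g_0,\ldots,g_d\}_\cD\mid\Delta_t\rangle=
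(2\pi i)^d\left(\sum_{k=0}^db_k+\log t+\sum_{m\geq1}c_{0,m}\cdots c_{d,m}\frac{t^m}{m}\right)
\]
modulo $\Q(d+1)$.
\end{prop}
\begin{pf}
On $V_t$ we have $g_0\cdots g_d=e^L$ with the single-valued function
\[
L=\log t+h_0\left(\frac{t}{u_1\cdots u_d}\right)+h_1(u_1)+\cdots+h_d(u_d).
\]
As the symbol is multilinear and alternating,
$\{g_0,\ldots,g_d\}_\cD=\{e^L,g_1,\ldots,g_d\}_\cD$.
Moreover $\dlog g_k=(1+\sum_{m\geq1}c_{k,m}u_k^m)\,du_k/u_k$.
By \eqref{exp-eq} and \eqref{pair-eq}, the pairing is therefore $(2\pi i)^d$ times
the constant term of
\[
L\cdot\prod_{k=1}^d\left(1+\sum_{m\geq1}c_{k,m}u_k^m\right),
\]
a Laurent series in $u_1,\ldots,u_d$ which converges absolutely and uniformly on $\Delta_t$.
The part $\log t+h_1+\cdots+h_d$ of $L$ has no negative powers, so it contributes
$\log t+b_1+\cdots+b_d$. The remaining part
$b_0+\sum_mc_{0,m}t^m(u_1\cdots u_d)^{-m}/m$ contributes
$b_0+\sum_mc_{0,m}c_{1,m}\cdots c_{d,m}t^m/m$.
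\end{pf}

\subsection{Dependence on the parameter}
\begin{lem}\label{hol-lem}
Let $T\subset S$ be an open disc and $\delta_t\in H_d(U_t,\Z)$ a flat section over $T$.
There is a holomorphic function $R$ on $T$ such that
$\langle\reg_B(\Ross)\mid\delta_t\rangle=R(t)$ modulo $\Q(d+1)$ for all $t\in T$.
\end{lem}
\begin{pf}
A Stein manifold of dimension $d$ has no homology in degree $>d$ \cite{AF}.
Hence $H^{d+1}_B(U_T,\Q)=0$ by Lemma \ref{triv-lem}, and the map
\[
{\mathbb H}^d(U_T,\O\to\cdots\to\Omega^d)\lra H^{d+1}_\cD(U_T,\Q(d+1))
\]
is surjective. The manifold $U_T$ is closed in $\C^{d+1}\times T$, hence Stein.
By Cartan's Theorem B, the sheaves $\Omega^j$ have no higher cohomology on it,
so the group on the left is a quotient of $\Gamma(U_T,\Omega^d)$.
Thus $\{f_0,\ldots,f_d\}_\cD=[\eta]$ on $U_T$ for a holomorphic $d$-form $\eta$.
By \eqref{pair-eq} the pairing is $R(t):=\int_{\delta_t}\eta$.

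Since $d\eta$ is a holomorphic form of top degree and $dp$ vanishes nowhere,
we can write $d\eta=dp\wedge\omega$ with $\omega$ a smooth $d$-form.
Represent $\delta_t$ by a fixed cycle in the trivialization of Lemma \ref{triv-lem}.
Stokes' theorem gives
$R(t')-R(t)=\int_t^{t'}(\int_{\delta_\tau}\omega)\,d\tau$ along the segment from $t$ to $t'$.
The inner integral is continuous in $\tau$, so $R$ is complex differentiable.
\end{pf}

\section{Beilinson Regulators of Higher Ross Symbols}\label{main-sect}
\subsection{The function $\cF_a(u)$}
For a single parameter $0<a<1$, the definition \eqref{F-eq} and the binomial series give
\[
\cF_a(u)=\psi(a)+\gamma+\log u+\sum_{m\geq1}\frac{(a)_m}{m!}\frac{u^m}{m},\qquad
d\cF_a=(1-u)^{-a}\frac{du}{u}.
\]

\begin{lem}\label{one-lem}
Let $\nu\neq1$ be an $n$-th root of unity, and put $w(j):=(1-\nu^j)/n$.
Then $\sum_{0<j<n}w(j)=1$, and for $0<|u|<1$ and $x=(1-u)^{1/n}$ we have
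\begin{equation}\label{one-eq}
\exp\left(\sum_{0<j<n}w(j)\,\cF_{1-j/n}(u)\right)=-\nu\,\frac{1-x}{1-\nu x}.
\end{equation}
\end{lem}
\begin{pf}
The first claim holds because $\sum_{0<j<n}\nu^j=-1$.
It shows that the left side of \eqref{one-eq} is independent of the branch of $\log u$.
By the finite geometric series,
\[
\dlog\frac{1-x}{1-\nu x}=-\sum_{0<j<n}(1-\nu^j)\frac{x^{j-1}dx}{1-x^n}
=\sum_{0<j<n}w(j)\,(1-u)^{j/n-1}\frac{du}{u}.
\]
So the ratio of the two sides of \eqref{one-eq} is constant.
To find it, we continue both sides along the negative real axis, with $\arg u=\pi$.
For $u<0$ and $y=1/(1-u)$ we have
\[
\cF_a(u)=\pi i+\log(1-y)+\int_0^y\frac{1-s^{a-1}}{1-s}\,ds.
\]
Indeed, both sides have differential $-y^{a-1}dy/(1-y)$.
Their difference tends to $0$ as $u\to0$, by $1-y=-uy$ and the classical formula
$\psi(a)+\gamma=\int_0^1(1-s^{a-1})(1-s)^{-1}ds$ (\cite[5.9.16]{NIST}).
Now let $u\to-\infty$. Then $y\to0$ and $x\to+\infty$, so $\cF_a(u)\to\pi i$,
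and both sides of \eqref{one-eq} tend to $-1$.
\end{pf}

\subsection{The regulator formula}
\begin{thm}\label{main-thm}
Write $a_k=1-i_k/n_k$ and $w_k(j)=(1-\nu_k^j)/n_k$. For $0<|t|<1$,
\begin{equation}\label{main-eq}
\langle\reg_B(\Ross)\mid\Delta_t\rangle=
(2\pi i)^d\sum_{0<i_k<n_k}w_0(i_0)\cdots w_d(i_d)\,\cF_{a_0,\ldots,a_d}(t)
\end{equation}
modulo $\Q(d+1)$, where the same branch of $\log t$ is taken in all terms.
The congruence persists when $\Delta_t$ and the functions $\cF_{a_0,\ldots,a_d}$
are continued along any path in $\C\setminus\{0,1\}$.
\end{thm}
\begin{pf}
If some $\nu_k=1$, both sides are zero. Suppose that all $\nu_k\neq1$, and let $0<|t|<1$.
By Lemma \ref{one-lem}, the functions $g_k:=-\nu_kf_k$ on $V_t$ are of the form considered in
Proposition \ref{local-prop}, with
\[
b_k=\sum_{0<i_k<n_k}w_k(i_k)(\psi(a_k)+\gamma),\qquad
c_{k,m}=\sum_{0<i_k<n_k}w_k(i_k)\frac{(a_k)_m}{m!}.
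\]
Since $-\nu_k$ is a root of unity, the restriction of $\reg_B(\Ross)$ to $V_t$ is
$\{g_0,\ldots,g_d\}_\cD$. On the other hand, $\sum_jw_k(j)=1$ for each $k$, so \eqref{F-eq} gives
\[
\sum_{0<i_k<n_k}w_0(i_0)\cdots w_d(i_d)\,\cF_{a_0,\ldots,a_d}(t)
=\sum_{k=0}^db_k+\log t+\sum_{m\geq1}c_{0,m}\cdots c_{d,m}\frac{t^m}{m}.
\]
Hence \eqref{main-eq} is exactly Proposition \ref{local-prop}.

Finally, cover a given path by a chain of discs in $S$, the first of which lies in $0<|t|<1$.
On each disc the difference of the two sides of \eqref{main-eq} is represented by a holomorphic
function, by Lemma \ref{hol-lem}.
If such a function takes values in the countable set $\Q(d+1)$ on a nonempty open subset,
it is constant. So the congruence passes from each disc to the next.
\end{pf}

\end{document}
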